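\documentclass[reqno,11pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=1in,right=1.25in,top=1in,bottom=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\n}{\mathbf n}
\renewcommand{\v}{{\boldsymbol v}}
\newcommand{\w}{{\boldsymbol w}}
\newcommand{\D}{\mathbf D}
\newcommand{\DD}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\Sol}{\mathcal S}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ld}{\mathbf L^2_{\mathrm{div}}}
\newcommand{\Hd}{\mathbf H^1_{\mathrm{div}}}
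\newcommand{\bG}{\overline\nabla}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dS}{\,\mathrm dS}
\newcommand{\ds}{\,\mathrm ds}
\newcommand{\dl}{\,\mathrm d\lambda}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Navier--Stokes--Cahn--Hilliard flows\\ with dynamic boundary conditions:\\
a short proof of existence, regularity and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giorgini and Knopf proved that their Navier--Stokes--Cahn--Hilliard system with
dynamic boundary conditions and matched densities has global weak solutions in two
and three dimensions, and that these are unique in two dimensions. We give a shorter
proof of both theorems. The main idea is to embed the space of chemical potentials
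into the energy space by an elliptic solution operator. In the resulting Gelfand
triple, the Galerkin method works with an arbitrary basis and without matching the
trace conditions of phase-field and chemical potential. The chain rule needed for
uniqueness becomes the classical one. The $H^2$- and $H^3$-estimates reduce to the
linear theory by means of a single test function. As a by-product, they hold for
every weak solution, and uniqueness requires only a boundary of class $C^2$.
\\[1ex]
\textit{Keywords:} Navier--Stokes--Cahn--Hilliard system, dynamic boundary
conditions, weak solutions, Petrov--Galerkin method, Gelfand triple.
\\[1ex]
\textit{Mathematics Subject Classification:} 35D30, 35Q35, 76D03, 76T06.
\end{abstract}

\begin{small}
\setcounter{tocdepth}{2}
\tableofcontents
\end{small}

\setlength\parindent{0ex}
\setlength\parskip{1ex}
\allowdisplaybreaks

\section{Introduction}

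Diffuse interface models describe a mixture of two fluids by a phase-field that
changes its value across a thin layer. The standard examples are the model~H for
equal densities \cite{GPV} and the Abels--Garcke--Gr\"un model for different
densities \cite{AGG}. Under no-slip and homogeneous Neumann conditions, the layer
meets the wall at a right angle and no material is exchanged with the wall. To lift
these restrictions, Giorgini and Knopf \cite{GK} derived a model that combines a
slip condition in the spirit of \cite{QWS} with dynamic boundary conditions of
Cahn--Hilliard type as in \cite{GMS}. Their analysis concerns matched densities and
chemical equilibrium between bulk and surface. With their normalization of the
constants, the system is
\begin{subequations}\label{NSCH}
\begin{alignat}{2}
&\partial_t\v+(\v\cdot\nabla)\v-\Div\big(2\nu(\phi)\D\v\big)+\nabla\overline p
 =\mu\nabla\phi,\qquad \Div\v=0 &&\quad\text{in }Q,\\
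&\partial_t\phi+\Div(\phi\v)=\Div\big(m_\Om(\phi)\nabla\mu\big) &&\quad\text{in }Q,\\
&\mu=-\Delta\phi+F'(\phi) &&\quad\text{in }Q,\label{NSCH:mu}\\
&\partial_t\psi+\Div_\Ga(\psi\v_\tau)
 =\Div_\Ga\big(m_\Ga(\psi)\nabla_\Ga\theta\big)-\beta m_\Om(\psi)\partial_\n\mu
 &&\quad\text{on }\Sigma,\\
&\theta=-\Delta_\Ga\psi+G'(\psi)+\partial_\n\phi &&\quad\text{on }\Sigma,\label{NSCH:th}\\
&\phi|_\Ga=\psi,\qquad \mu|_\Ga=\beta\theta &&\quad\text{on }\Sigma,\label{NSCH:tr}\\
&\v\cdot\n=0,\qquad
 \big[2\nu(\psi)\D\v\,\n+\gamma(\psi)\v\big]_\tau=-\psi\nabla_\Ga\theta
 &&\quad\text{on }\Sigma,
\end{alignat}
\end{subequations}
with initial data $\v_0$, $\phi_0$, $\psi_0$. Here $Q=\Om\times(0,T)$ and
$\Sigma=\Ga\times(0,T)$, where $\Om\subset\R^d$ has boundary $\Ga$ and outer normal
$\n$. The unknowns are the velocity $\v$, the pressure $\overline p$, the
phase-fields $\phi,\psi$ and the chemical potentials $\mu,\theta$. The symbol $\D$
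stands for the symmetric gradient and the index $\tau$ for the tangential part.

For potentials $F,G$ of polynomial growth, \cite[Theorem~3.3]{GK} provides global
weak solutions in Lipschitz domains, with $H^2$- or $H^3$-regular phase-fields in
smoother domains. In two dimensions, \cite[Theorem~3.4]{GK} adds uniqueness and
continuous dependence, provided that $F=\beta G$ and that the viscosity and the
mobilities are constant. The proofs have to overcome three difficulties.
\begin{enumerate}[label=\textnormal{(D\arabic*)}]
\item By \eqref{NSCH:tr}, the pairs $(\phi,\psi)$ and $(\mu,\theta)$ lie in different
spaces. In \cite{GK}, the unknowns are rescaled until the spaces agree. The system
is then expanded in eigenfunctions of a bulk-surface Laplacian and of a Stokes
operator with Navier conditions.
\item The term $F'(\phi)$ need not be square integrable at the energy level. The
$H^2$-estimate is therefore derived for the eigenfunction approximation, by
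interpolation and absorption. A second argument of this kind, carried out formally,
gives the $H^3$-estimate.
\item Two solutions are compared in the energy norm. This rests on a chain rule
obtained from subdifferential calculus, and on separate estimates for about a dozen
terms.
\end{enumerate}

Subsequent work has mainly enlarged the scope of the theory. Knopf and Stange
\cite{KS} treat the convective Cahn--Hilliard subsystem under general coupling
conditions. They note that the Galerkin method calls for matching test spaces, and
they reach the non-matching cases by further limits. A Brinkman version is studied
in \cite{CKSS}. For singular potentials and unmatched densities, weak solutions of
this and related models are constructed by time discretization in \cite{GLW,Stange}
and by a semi-Galerkin method with a fixed point argument in \cite{KS2}. We refer to
\cite{KLW} for a recent overview.

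In this paper, we reprove both theorems of \cite{GK} in full. We write
\eqref{NSCH} as an evolution equation for the state $u=(\v,\phi,\psi)$, driven by
the force $z=(\v,\mu,\theta)$, which is the derivative of the energy at $u$. Instead
of making the space $Y$ of states and the space $X$ of forces agree, we map $X$ into
$Y$ by an elliptic solution operator $J$. Then
\[
X\overset{J}{\emb}Y\emb X'
\]
is a Gelfand triple whose pivot is the \emph{energy space}. This settles (D1):
forces are approximated in arbitrary finite-dimensional spaces $X_k$, and states in
$JX_k$. No rescaling, spectral theory or stability of $L^2$-projections is needed.
The approximate states converge weakly at every time, which gives the energy
inequality at every time directly. The same triple settles (D3). The difference of
two states has the form $Jy$, so the textbook chain rule applies, and only two error
terms remain. For (D2), testing with a truncated power of the phase-field bounds
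$F'(\phi)$ in $H^1(\Om)$, after which the problem is linear.

Several ingredients are borrowed. The overall plan (Galerkin approximation, energy
estimate, comparison in the energy norm) and the use of $F=\beta G$ come from
\cite{GK}. Writing a model as a skew-symmetric plus a dissipative operator acting on
the derivative of the energy is familiar from \cite{GO}. Linking trial and test
spaces by a Riesz map is a known device in Petrov--Galerkin methods \cite{DG}. The
compactness argument is that of Hopf \cite{Hopf}, and testing with truncated powers
goes back to Moser \cite{Moser} and Brezis--Kato \cite{BK}. No result of \cite{GK}
is used. Apart from textbook facts, we rely only on the linear regularity theorem
\ref{P:ell} below, which is an ingredient of \cite{GK} as well.

\section{Mathematical analysis}

\subsection{Notation and preliminaries}

\paragraph{Assumptions.} We work under the hypotheses of \cite{GK}.
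\begin{enumerate}[label=\textnormal{(A\arabic*)}]
\item\label{A:dom} $\Om\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain,
and $T,\beta>0$.
\item\label{A:pot} $F,G\in C^2(\R)$ are nonnegative, and there are
$p,q\in[2,\infty)$, with $p\le6$ if $d=3$, such that
\[
|F''(s)|\le C(1+|s|^{p-2}),\qquad |G''(s)|\le C(1+|s|^{q-2})\qquad(s\in\R).
\]
\item\label{A:coef} $\nu,\gamma,m_\Om,m_\Ga\in C(\R)$ are bounded above and below by
positive constants.
\end{enumerate}

\paragraph{Notation.}
\begin{enumerate}[label=\textnormal{(N\arabic*)}]
\item A pair of functions on $\Om$ and $\Ga$ is regarded as one function on
$\overline\Om$, and $\overline\Om$ carries the measure
$\mathrm d\lambda=\mathrm dx+\mathrm dS$. We write $\LL^r=L^r(\overline\Om,\lambda)$,
with norm $\norm\cdot_r$, and $(f,g)=\int f\cdot g\dl$. For $\varphi=(\phi,\psi)$ we set
\[
\bG\varphi=(\nabla\phi,\nabla_\Ga\psi),\qquad
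W(\varphi)=\big(F(\phi),G(\psi)\big),\qquad
M(\varphi)=\big(m_\Om(\phi),m_\Ga(\psi)\big),
\]
and $W'(\varphi)=(F'(\phi),G'(\psi))$.
\item We put $\HH^\ell=H^\ell(\Om)\times H^\ell(\Ga)$ and
$\DD_\alpha=\{(\phi,\psi)\in\HH^1:\phi|_\Ga=\alpha\psi\}$ for $\alpha>0$.
Multiplication by the pair of constants
\[
b:=(\beta,1)\in\DD_\beta
\]
is an isomorphism from $\DD_1$ onto $\DD_\beta$. Both spaces are dense in $\LL^2$,
because $\DD_1$ contains all Lipschitz functions on $\overline\Om$.
\item $\Ld$ is the space of $\w\in L^2(\Om;\R^d)$ with $\Div\w=0$ and $\w\cdot\n=0$.
Its dense subspace $\Ld\cap H^1(\Om;\R^d)$ is denoted by $\Hd$. Fields in $\Hd$ are
extended to $\Ga$ by their trace. The $L^2$-products embed $\Ld$ into $(\Hd)'$ and
$\LL^2$ into $\DD_\beta'$. The symbol $C_w$ refers to weak continuity.
\end{enumerate}

\paragraph{Preliminaries.}
\begin{enumerate}[label=\textnormal{(P\arabic*)}]
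\item\label{P:emb} \emph{Embeddings.} We have $\Hd\emb\LL^4$, $\HH^1\emb\LL^6$ and
$H^1(\Ga)\emb L^r(\Ga)$ for all $r<\infty$. If $d=2$, then also $\HH^1\emb\LL^r$ for
all $r<\infty$, and $H^1(\Ga)\emb L^\infty(\Ga)$. The embeddings $\HH^1\emb\LL^r$
for $r<6$, $\Hd\emb L^4(\Om)$ and $\Ld\emb(\Hd)'$ are compact. The inequalities of
Ladyzhenskaya and Ehrling state that, for $\w\in\Hd$, $g\in\HH^1$, $r\in[2,6)$ and
$\eps>0$,
\begin{align}
\norm\w_{L^4(\Om)}^2&\le C\norm\w_{L^2(\Om)}^{2-d/2}\norm\w_{H^1(\Om)}^{d/2},
\label{Lady}\\
\norm\w_{L^4(\Om)}&\le\eps\norm\w_{H^1(\Om)}+C_\eps\norm\w_{(\Hd)'},\qquad
\norm g_r\le\eps\norm g_{\HH^1}+C_\eps\norm g_1 .\label{Ehr}
\end{align}
\item\label{P:poin} \emph{Korn and Poincar\'e inequalities.} For $\w\in\Hd$ we have
$\norm\w_{H^1(\Om)}\le C(\norm{\D\w}_{L^2(\Om)}+\norm\w_{L^2(\Om)})$. For
$\eta\in\DD_1$ and $\zeta\in\DD_\beta$,
\[
\norm\eta_{\HH^1}\le C\big(\norm{\bG\eta}_2+|(\eta,b)|\big),\qquad
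\norm\zeta_{\HH^1}\le C\big(\norm{\bG\zeta}_2+|(\zeta,1)|\big).
\]
Indeed, if $c$ is the mean of $\eta$ over $\Om$, then
$\norm{\eta-c}_{\HH^1}\le C\norm{\bG\eta}_2$ by Poincar\'e's inequality in $\Om$ and
the trace theorem, and $c\,(1,b)=(\eta,b)-(\eta-c,b)$. The second estimate is the
first one for $\eta=\zeta/b$.
\item\label{P:LM} \emph{The Lions--Magenes lemma}
\cite[Chapter~III, Lemma~1.2]{Temam}. Let $J:X\to Y$ be a continuous linear
injection with dense range between Hilbert spaces. Identify $u\in Y$ with the
functional $(u,J\,\cdot)_Y\in X'$. If $u=Jy$ with $y\in L^2(0,T;X)$ and
$\partial_tu\in L^2(0,T;X')$, then $u\in C([0,T];Y)$, and $\norm u_Y^2$ is absolutely
continuous with derivative $2\langle\partial_tu,y\rangle$.
\item\label{P:ell} \emph{Linear elliptic regularity} \cite[Theorem~3.3]{KL}. Let
$\Om$ be of class $C^\ell$, $\ell\in\{2,3\}$, and let $f\in\HH^{\ell-2}$. If
$\varphi=(\phi,\psi)\in\DD_1$ satisfies $(\bG\varphi,\bG\eta)=(f,\eta)$ for all
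$\eta\in\DD_1$, then $\varphi\in\HH^\ell$,
\[
\norm\varphi_{\HH^\ell}\le C\big(\norm f_{\HH^{\ell-2}}+\norm\varphi_2\big),
\quad\text{and}\quad
(-\Delta\phi,\,-\Delta_\Ga\psi+\partial_\n\phi)=f\quad\text{a.e.}
\]
(In \cite{KL}, the mean of $\varphi$ is normalized. The term $\norm\varphi_2$
accounts for an additive constant.)
\end{enumerate}

\subsection{Existence and uniqueness of weak solutions}

From now on, $\varphi=(\phi,\psi)$ and $\chi=(\mu,\theta)$. The energy and the
dissipation rate are
\begin{align*}
E(\v,\varphi)&=\tfrac12\norm\v_{L^2(\Om)}^2+\tfrac12\norm{\bG\varphi}_2^2
 +\int W(\varphi)\dl,\\
\RR(\varphi;\v,\chi)&=\int_\Om2\nu(\phi)|\D\v|^2\dx+\int_\Ga\gamma(\psi)|\v|^2\dS
 +\int M(\varphi)|\bG\chi|^2\dl .
\end{align*}
In this notation, \cite[Definition~3.2]{GK} takes the following form.

\begin{definition}\label{DEF}
Given $\v_0\in\Ld$ and $\varphi_0\in\DD_1$, we call $(\v,\varphi,\chi)$ a weak
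solution of \eqref{NSCH} if it has the properties below.
\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*]
\item\label{D:reg} It belongs to the class
\begin{align*}
\v&\in C_w([0,T];\Ld)\cap L^2(0,T;\Hd)\cap W^{1,4/d}\big(0,T;(\Hd)'\big),\\
\varphi&\in C([0,T];\LL^2)\cap L^\infty(0,T;\DD_1)\cap H^1(0,T;\DD_\beta'),\\
\chi&\in L^4(0,T;\LL^2)\cap L^2(0,T;\DD_\beta),
\end{align*}
and $\v\in C([0,T];\Ld)$ if $d=2$.
\item\label{D:ini} $\v(0)=\v_0$ and $\varphi(0)=\varphi_0$.
\item\label{D:wf} At almost every time, for all $\w\in\Hd$, $\zeta\in\DD_\beta$ and
$\eta\in\DD_1$,
\begin{subequations}
\begin{align}
\langle\partial_t\v,\w\rangle
&=\int_\Om(\v\otimes\v):\nabla\w-2\nu(\phi)\D\v:\D\w+\mu\nabla\phi\cdot\w\dx\notag\\
&\quad-\int_\Ga\big(\gamma(\psi)\v+\psi\nabla_\Ga\theta\big)\cdot\w\dS,\label{WF1}\\
\langle\partial_t\varphi,\zeta\rangle
&=\big(\varphi\v-M(\varphi)\bG\chi,\bG\zeta\big),\label{WF2}\\
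(\chi,\eta)&=(\bG\varphi,\bG\eta)+\big(W'(\varphi),\eta\big).\label{WF3}
\end{align}
\end{subequations}
\item\label{D:mass} $(\varphi(t),b)=(\varphi_0,b)$ for all $t\in[0,T]$.
\item\label{D:en} $E(\v(t),\varphi(t))+\int_0^t\RR(\varphi;\v,\chi)\ds\le
E(\v_0,\varphi_0)$ for all $t\in[0,T]$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{THM:EX}
Under \ref{A:dom}--\ref{A:coef}, system \eqref{NSCH} has a weak solution for all
$\v_0\in\Ld$ and $\varphi_0\in\DD_1$. Suppose in addition that $\Om$ is of class
$C^\ell$ with $\ell\in\{2,3\}$, and that $p<6$ if $d=3$. Then every weak solution
satisfies $\varphi\in L^2(0,T;\HH^\ell)$, and \eqref{NSCH:mu} and \eqref{NSCH:th}
hold almost everywhere.
\end{theorem}

\begin{theorem}\label{THM:UN}
Assume \ref{A:dom}--\ref{A:coef} with $d=2$, $p\ge3$ and $\Om$ of class $C^2$. Let
$\nu$, $m_\Om$, $m_\Ga$ be constant, let $\gamma$ be locally Lipschitz, and let
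$F=\beta G$ be three times differentiable with $|F'''(s)|\le C(1+|s|^{p-3})$. Then
any two weak solutions $(\v_i,\varphi_i,\chi_i)$, $i=1,2$, satisfy
\begin{equation}\label{CD}
\begin{aligned}
&\norm{(\v_1-\v_2)(t)}_{L^2(\Om)}^2+\norm{(\varphi_1-\varphi_2)(t)}_{\HH^1}^2\\
&\qquad\le C\mathrm e^{Ct}\Big(\norm{(\v_1-\v_2)(0)}_{L^2(\Om)}^2
 +\norm{(\varphi_1-\varphi_2)(0)}_{\HH^1}^2\Big)
\end{aligned}
\end{equation}
for all $t\in[0,T]$. The constant $C$ depends only on $\Om$, the parameters of the
system and the norms of the initial data. In particular, weak solutions are unique.
\end{theorem}

\begin{remark}
Theorem~\ref{THM:EX} contains \cite[Theorem~3.3]{GK}, where the additional regularity
is obtained for the constructed solution. Theorem~\ref{THM:UN} contains
\cite[Theorem~3.4]{GK}. There, $\Om$ is of class $C^3$, and $\mathrm e^{Ct}$ is
replaced by the larger factor $\exp(C\int_0^T\mathcal F\ds)$, where $\mathcal F$ is
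one plus a sum of powers of norms of the two solutions.
\end{remark}

\subsection{Reformulation in the energy space}

Throughout, $C$ may depend on $\Om$, the parameters and a bound for the norms of the
initial data, but not on $T$ or on any approximation parameter.

\paragraph{The Gelfand triple.}
We equip $\DD_1$ with the equivalent inner product
\[
a(\varphi,\eta):=(\bG\varphi,\bG\eta)+(b\varphi,\eta).
\]
For $f\in\LL^2$, let $\Sol f\in\DD_1$ be defined by $a(\Sol f,\eta)=(f,\eta)$ for all
$\eta\in\DD_1$. Note that $\Sol b=1$. We introduce
\[
X:=\Hd\times\DD_\beta,\qquad Y:=\Ld\times\DD_1,\qquad H:=\Ld\times\LL^2,
\]
and the map $J:X\to Y$, $J(\w,\zeta):=(\w,\Sol\zeta)$. By construction,
\begin{equation}\label{PIV}
(h,Jy)_Y=(h,y)_H\qquad\text{for all }h\in Y,\ y\in X.
\end{equation}
Since $Y$ is dense in $H$, this shows that $J$ is injective. Since $X$ is dense in
$H$, it shows that $JX$ is dense in $Y$. We are thus in the setting of \ref{P:LM}.
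By \eqref{PIV}, the embedding $Y\emb X'$ in \ref{P:LM} is the one used in
Definition~\ref{DEF}.

\paragraph{The equations.}
For $u=(\v,\varphi)\in\Hd\times\DD_1$ and for $z=(\tilde\v,\chi)$, $y=(\w,\zeta)$ in
$X$, we define
\begin{align*}
B(u;z,y):={}&\int_\Om2\nu(\phi)\D\tilde\v:\D\w\dx
 +\int_\Ga\gamma(\psi)\tilde\v\cdot\w\dS+\big(M(\varphi)\bG\chi,\bG\zeta\big)\\
&-\int_\Om\big((\v\cdot\nabla)\w\big)\cdot\tilde\v\dx
 +(\varphi\w,\bG\chi)-(\varphi\tilde\v,\bG\zeta).
\end{align*}
This form is bilinear in $(z,y)$. Its first line is symmetric and its second line is
skew-symmetric, so that $B(u;y,y)=\RR(\varphi;y)$. Hence, by \ref{A:coef} and
\ref{P:poin},
\begin{equation}\label{COER}
\norm y_X^2\le C\big(B(u;y,y)+\norm\w_{L^2(\Om)}^2+|(\zeta,1)|^2\big).
\end{equation}
If $\norm u_Y\le C$, then H\"older's inequality and \ref{P:emb} give
\begin{equation}\label{BND}
|B(u;z,y)|\le C\norm z_X\norm y_X
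 +\norm\v_{L^4(\Om)}\norm{\tilde\v}_{L^4(\Om)}\norm{\nabla\w}_{L^2(\Om)} .
\end{equation}
By \ref{A:pot} and \ref{P:emb}, we have $E\in C^1(Y)$, and on bounded subsets of $Y$,
the quantities $E(u)$, $\norm{E'(u)}_{Y'}$ and $\norm{W'(\varphi)}_{6/5}$ are bounded.

Now put $u=(\v,\varphi)$, $z=(\v,\chi)$ and $u_0=(\v_0,\varphi_0)$. For $\w\in\Hd$ we
have $\int_\Om\mu\nabla\phi\cdot\w\dx=-\int_\Om\phi\nabla\mu\cdot\w\dx$. Therefore, in
the class \ref{D:reg}, conditions \ref{D:ini} and \ref{D:wf} are equivalent to
\begin{subequations}\label{ABS}
\begin{alignat}{2}
(u(t),y)_H+\int_0^tB(u;z,y)\ds&=(u_0,y)_H
 &&\quad\text{for all }y\in X\text{ and all }t,\label{ABS1}\\
(z(t),h)_H&=E'(u(t))h&&\quad\text{for all }h\in Y\text{ and a.e.\ }t.\label{ABS2}
\end{alignat}
\end{subequations}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{THM:EX}]
\textbf{Step 1: Discretization.}
Take any increasing finite-dimensional spaces $X_k=U_k\times Z_k\subset X$ with dense
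union and $b\in Z_1$, and put $Y_k:=JX_k=U_k\times\Sol Z_k$. The union of the $Y_k$
is dense in $Y$, and $(0,1)=J(0,b)\in Y_k$. We look for $u_k(t)=(\v_k,\varphi_k)\in
Y_k$ and $z_k(t)\in X_k$ that satisfy \eqref{ABS1} for $y\in X_k$ and \eqref{ABS2}
for $h\in Y_k$.

By \eqref{PIV}, $(Jy,y)_H=\norm{Jy}_Y^2>0$ for $y\ne0$. The inner product of $H$ is
thus a nondegenerate pairing between $X_k$ and $Y_k$. Consequently, \eqref{ABS2}
determines $z_k$ as a continuous function of $u_k$, and it has the form
$z_k=(\v_k,\chi_k)$. For the same reason, \eqref{ABS1} is an ordinary differential
equation for $u_k$ with a continuous right-hand side. Peano's theorem gives a
maximal $C^1$-solution. By \eqref{PIV}, its initial value is the $Y$-orthogonal
projection of $u_0$ onto $Y_k$. Hence $\norm{u_k(0)}_Y\le\norm{u_0}_Y$ and
$u_k(0)\to u_0$ in $Y$.

\textbf{Step 2: Uniform estimates.}
Choosing $h=\partial_tu_k\in Y_k$ and $y=z_k\in X_k$, we find
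\begin{equation}\label{EN}
\ddt E(u_k)=(z_k,\partial_tu_k)_H=-B(u_k;z_k,z_k)=-\RR(\varphi_k;z_k).
\end{equation}
The choices $y=(0,b)$ and $h=(0,1)$ give
\begin{equation}\label{MEANS}
(\varphi_k,b)=(\varphi_0,b),\qquad(\chi_k,1)=\big(W'(\varphi_k),1\big).
\end{equation}
Since $W\ge0$, the energy identity, the first relation in \eqref{MEANS} and
\ref{P:poin} bound $u_k$ in $Y$. In particular, $u_k$ exists on $[0,T]$. The second
relation then bounds $(\chi_k,1)$, and \eqref{COER} and \eqref{EN} lead to
\begin{equation}\label{AP}
\norm{u_k(t)}_Y\le C,\qquad\int_0^t\norm{z_k}_X^2\ds\le C(1+t)\qquad(0\le t\le T).
\end{equation}
The same reasoning, based on \ref{D:mass}, \ref{D:en} and \eqref{WF3} with $\eta=1$,
shows that every weak solution satisfies \eqref{AP} as well.

\textbf{Step 3: Compactness.}
Let $y\in X_j$ and $k\ge j$. By \eqref{BND}, \eqref{Lady} and \eqref{AP},
\begin{equation}\label{DT}
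\Big|\ddt(u_k,Jy)_Y\Big|=|B(u_k;z_k,y)|\le C\big(1+\norm{z_k}_X^{d/2}\big)\norm y_X,
\end{equation}
and the right-hand side is bounded in $L^{4/d}(0,T)$. By the Arzel\`a--Ascoli theorem
and a diagonal argument, there is a subsequence along which $(u_k,Jy)_Y$ converges
uniformly on $[0,T]$ for every $y\in\bigcup_jX_j$. These $Jy$ are dense in $Y$. In
view of \eqref{AP}, we obtain $u=(\v,\varphi)\in C_w([0,T];Y)$ and, for a further
subsequence, $z=(\v,\chi)$ such that
\begin{equation}\label{WEAK}
u_k(t)\wto u(t)\ \text{ in }Y\text{ for every }t\in[0,T],\qquad
z_k\wto z\ \text{ in }L^2(0,T;X).
\end{equation}
The embedding $Y\emb(\Hd)'\times\LL^4$ is compact. Hence $\varphi\in C([0,T];\LL^4)$,
and $u_k(t)\to u(t)$ strongly in $(\Hd)'\times\LL^4$ for every $t$. Dominated
convergence and the first inequality in \eqref{Ehr} now yield
\begin{equation}\label{STRONG}
\varphi_k\to\varphi\ \text{ in }L^2(0,T;\LL^4),\qquad
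\v_k\to\v\ \text{ in }L^2(0,T;L^4(\Om)).
\end{equation}

\textbf{Step 4: Passage to the limit.}
Fix $y=(\w,\zeta)\in X_j$. By \eqref{STRONG}, the convective term of $B(u_k;z_k,y)$
converges in $L^1(0,T)$. In every other term, one of the weakly convergent factors
$\D\v_k$, $\bG\chi_k$ (in $L^2$) and $\v_k$ (in $L^2(0,T;\LL^4)$) is paired with a
strongly convergent one. Indeed, by \eqref{STRONG} and \ref{A:coef}, the functions
\[
\nu(\phi_k)\D\w,\qquad\gamma(\psi_k)\w,\qquad M(\varphi_k)\bG\zeta,\qquad\varphi_k\w
\]
converge in $L^2$ with respect to space and time, and $\varphi_k\bG\zeta$ converges in
$L^2(0,T;\LL^{4/3})$. So \eqref{ABS1} holds for $y\in X_j$. By \eqref{BND} and
density, it holds for all $y\in X$.

For every $t$, the sequence $W'(\varphi_k(t))$ is bounded in $\LL^{6/5}$ and converges
in measure to $W'(\varphi(t))$, so it converges weakly in $\LL^{6/5}$. Thus
$E'(u_k(t))h\to E'(u(t))h$ boundedly on $[0,T]$ for every $h\in Y$. This gives
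\eqref{ABS2} for $h\in Y_j$ and, by density, for all $h\in Y$.

Property \ref{D:mass} is \eqref{ABS1} with $y=(0,b)$. For \ref{D:en}, we fix $t$ and
integrate \eqref{EN} over $(0,t)$. We have $E(u_k(0))\to E(u_0)$, and
$E(u(t))\le\liminf E(u_k(t))$ by \eqref{WEAK} and Fatou's lemma. The dissipation is
lower semicontinuous as well, because $\sqrt{\nu(\phi_k)}\,\D\v_k$,
$\sqrt{\gamma(\psi_k)}\,\v_k$ and $\sqrt{M(\varphi_k)}\,\bG\chi_k$ converge weakly in
$L^2$ to the corresponding expressions for the limit. This proves \ref{D:en}.

The rest of \ref{D:reg} is read off from the limit equations. The bound for $B$ in
\eqref{DT} holds for $(u,z)$ and all $y\in X$, so \eqref{ABS1} gives
$\partial_tu\in L^{4/d}(0,T;X')$. For $y=(0,\zeta)$, the last term in \eqref{BND}
vanishes, whence $\partial_t\varphi\in L^2(0,T;\DD_\beta')$. If $d=2$, then
\ref{P:LM} for $\Hd\emb\Ld$ gives $\v\in C([0,T];\Ld)$. Finally, \eqref{ABS2} with
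$h=(0,\chi/b)$ shows that $\norm\chi_2^2\le C\norm\chi_{\HH^1}$, so that
$\chi\in L^4(0,T;\LL^2)$. Hence $(\v,\varphi,\chi)$ is a weak solution.

\textbf{Step 5: Higher regularity.}
Let $(\v,\varphi,\chi)$ be any weak solution, and let $p<6$ if $d=3$. Enlarging $p$
if necessary, we assume $p\ge3$. We fix a time at which $\chi\in\DD_\beta$,
$\norm\varphi_{\HH^1}\le C$ and \eqref{WF3} hold, and we set
$\Lambda:=1+\norm\chi_{\HH^1}$. For $n\in\N$, let
\[
\varrho:=\min\{|\varphi|,n\}^{p-2},\qquad g:=\varrho\varphi .
\]
Both $g$ and $\varrho^2\varphi$ are Lipschitz functions of $\varphi$, so they belong
to $\DD_1$. The chain rule gives
\[
\varrho|\bG\varphi|\le|\bG g|\le(p-1)\varrho|\bG\varphi|,\qquad
\bG\varphi\cdot\bG(\varrho^2\varphi)\ge\varrho^2|\bG\varphi|^2 .
\]
By \ref{A:pot}, we have $|W'(\varphi)|\le C(1+c|\varphi|)$ with
$c:=(|\phi|^{p-2},|\psi|^{q-2})$. By \ref{P:emb}, the functions $\varrho$ and $c$ are
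bounded in $\LL^s$ for some $s>3/2$: take $s=6/(p-2)$ if $d=3$ and $s=2$ if $d=2$.
Put $r:=2s/(s-1)\in(2,6)$. Testing \eqref{WF3} with $\eta=\varrho^2\varphi$, we obtain
\[
\norm{\bG g}_2^2\le C\int(1+|\chi|)\,\varrho|g|+c\,g^2\dl
\le C\Lambda\norm\varrho_{3/2}\norm g_6+C\norm c_s\norm g_r^2 ,
\]
and therefore $\norm g_{\HH^1}^2\le C\Lambda\norm g_{\HH^1}+C\norm g_r^2$. Since
$\norm g_1\le\norm{\,|\varphi|^{p-1}}_1\le C$, the second inequality in \eqref{Ehr}
absorbs the last term. Thus $\norm g_{\HH^1}\le C\Lambda$, uniformly in $n$. By
monotone convergence, $|\varphi|^{p-1}$ and $|\varphi|^{p-2}|\bG\varphi|$ are bounded
by $C\Lambda$ in $\LL^2$. In view of \ref{A:pot}, this implies
\begin{equation}\label{FH1}
\norm{F'(\phi)}_{H^1(\Om)}\le C\Lambda .
\end{equation}
Moreover, $\norm{G'(\psi)}_{L^2(\Ga)}\le C$. If $\Om$ is of class $C^2$, we may thus
apply \ref{P:ell} with $f=\chi-W'(\varphi)$. It yields \eqref{NSCH:mu} and
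\eqref{NSCH:th} almost everywhere, and
\begin{equation}\label{H2}
\norm\varphi_{\HH^2}\le C\Lambda .
\end{equation}
It follows that
$\norm{\nabla_\Ga G'(\psi)}_{L^2(\Ga)}\le\norm{G''(\psi)}_{L^4(\Ga)}
\norm{\nabla_\Ga\psi}_{L^4(\Ga)}\le C\Lambda$. Together with \eqref{FH1}, this gives
$\norm f_{\HH^1}\le C\Lambda$. If $\Om$ is of class $C^3$, then \ref{P:ell} yields
$\norm\varphi_{\HH^3}\le C\Lambda$. As $\Lambda\in L^2(0,T)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:UN}]
Let $u_i=(\v_i,\varphi_i)$ and $z_i=(\v_i,\chi_i)$. We write
$u=(\v,\varphi):=u_1-u_2$ and $\Lambda:=1+\norm{z_2}_X$. By \eqref{AP} and \eqref{H2},
we have $\varphi_i\in L^2(0,T;\HH^2)$ and
\begin{equation}\label{AP2}
\norm{u_i}_Y\le C,\qquad\norm{\varphi_2}_{\HH^2}\le C\Lambda,\qquad
\int_0^t\Lambda^2\ds\le C(1+t).
\end{equation}

\textbf{Step 1: The difference lies in the range of $J$.}
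Put $f(s):=G'(s)-s$. Since $F=\beta G$, we have
$W'(\varphi_i)=b\varphi_i+bf(\varphi_i)$. Subtracting the two equations \eqref{WF3},
we see that
\[
\varphi=\Sol\omega,\qquad\text{where}\quad\omega:=\chi_1-\chi_2-N,\quad
N:=b\big(f(\varphi_1)-f(\varphi_2)\big).
\]
For almost every $t$, the functions $\varphi_i\in\HH^2\cap\DD_1$ are bounded. Hence
$f(\varphi_i)\in\DD_1$ and $N\in\DD_\beta$. The growth conditions on $F''$ and $F'''$
give
\[
|N|+|\bG N|\le C\big(1+|\varphi_1|^{p-2}+|\varphi_2|^{p-2}\big)
\big(|\varphi|+|\bG\varphi|+|\varphi||\bG\varphi_2|\big).
\]
The first bracket is bounded in $\LL^8$. By H\"older's inequality and \eqref{AP2},
\[
\norm N_{\HH^1}\le C\big(\norm\varphi_4+\norm{\bG\varphi}_4
+\norm\varphi_8\norm{\bG\varphi_2}_4\big)
\le C\norm\varphi_{\HH^2}+C\Lambda\norm u_Y .
\]
In particular, $y:=(\v,\omega)$ belongs to $L^2(0,T;X)$, and
\[
u=Jy,\qquad z_1=z_2+y+(0,N).
\]
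Applying \ref{P:ell} with right-hand side $\omega-b\varphi$ gives
$\norm\varphi_{\HH^2}\le C(\norm\omega_2+\norm u_Y)$. Moreover,
$\norm\omega_2^2\le C(\omega,\omega/b)=Ca(\varphi,\omega/b)\le C\norm u_Y\norm y_X$.
Consequently,
\begin{equation}\label{N}
\norm N_{\HH^1}\le C\norm u_Y^{1/2}\norm y_X^{1/2}+C\Lambda\norm u_Y .
\end{equation}

\textbf{Step 2: The stability estimate.}
As $d=2$, we have $\partial_tu\in L^2(0,T;X')$. Hence \ref{P:LM} and \eqref{ABS1} yield
\begin{equation}\label{DIFF}
\frac12\ddt\norm u_Y^2+B(u_1;y,y)
=-B\big(u_1;(0,N),y\big)-\big[B(u_1;z_2,y)-B(u_2;z_2,y)\big].
\end{equation}
Since $(\omega,1)=a(\varphi,1)$, estimate \eqref{COER} gives
$B(u_1;y,y)\ge c_0\norm y_X^2-C\norm u_Y^2$ for some $c_0>0$. By \eqref{BND}, the
first term on the right-hand side is at most $C\norm N_{\HH^1}\norm y_X$. Because
$\nu$ and $M$ are constant, the square bracket equals
\[
\int_\Om\big((\v\cdot\nabla)\v_2\big)\cdot\v\dx
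+\int_\Ga\big(\gamma(\psi_1)-\gamma(\psi_2)\big)\v_2\cdot\v\dS
+(\varphi\v,\bG\chi_2)-(\varphi\v_2,\bG\omega).
\]
The modulus of each summand is at most $C\Lambda\norm u_Y\norm y_X$. For the first
one, we use \eqref{Lady}. For the second one, we use that $\gamma$ is locally
Lipschitz and $H^1(\Ga)\emb L^\infty(\Ga)$. For the last two, we use the embeddings
into $\LL^4$. Inserting these bounds and \eqref{N} into \eqref{DIFF}, we arrive at
\[
\frac12\ddt\norm u_Y^2+c_0\norm y_X^2
\le C\norm u_Y^2+C\norm u_Y^{1/2}\norm y_X^{3/2}+C\Lambda\norm u_Y\norm y_X
\le c_0\norm y_X^2+C\Lambda^2\norm u_Y^2
\]
by Young's inequality. Gronwall's lemma and \eqref{AP2} now give \eqref{CD}.
\end{proof}

\begin{remark}
In Steps~1--4 of the existence proof, the relation $\DD_\beta=b\,\DD_1$ is essential
only for the bound $\chi\in L^4(0,T;\LL^2)$. The construction itself does not need
matching spaces. For example, consider the Robin coupling
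$Lm_\Om(\psi)\partial_\n\mu=\beta\theta-\mu$ with $0<L<\infty$ in place of
$\mu|_\Ga=\beta\theta$. One replaces $\DD_\beta$ by $\HH^1$ and adds
$L^{-1}\int_\Ga(\beta\theta-\mu)(\beta\zeta_\Ga-\zeta_\Om)\dS$ to $B$, where
$\zeta=(\zeta_\Om,\zeta_\Ga)$. The relations \eqref{PIV}, \eqref{COER}, \eqref{BND}
and $B(u;z,(0,b))=0$ persist. The same steps then produce a weak solution, apart from
the $L^4$-bound, with no additional limit process.
\end{remark}

\end{document}
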